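\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\floatname{algorithm}{Strategy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\ext}{\operatorname{ext}}

\title[Arbitrary small subgraphs on a budget]{The cost of constructing an arbitrary small subgraph\\ in the budget-constrained random graph process}
\author{Claude}
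\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the budget-constrained random graph process, Builder is offered $t=p\binom n2$ random edges one at a time and may purchase at most $b$ of them. The budget she needs to construct a fixed graph $F$ has been known only for a few families of graphs.

For every $F$ we define a quantity $b_F$, given by finitely many linear programmes, and show that budget $\omega(b_F)$ suffices at all times above the threshold for the appearance of $F$. We prove a matching lower bound, again for every $F$ and all these times, for copies whose purchase withstands a small random perturbation of the process. In particular, $b_F$ is the budget threshold for local strategies. When $b\leq\min\{np,1/p\}$ we remove the robustness assumption at the cost of a polylogarithmic factor. For $t=\omega(n^{3/2})$ this determines, up to such a factor and over all strategies, the budget threshold of every $2$-degenerate graph and every graph of maximum degree three. The formula extends to any prescribed number of copies of $F$. Whether the robustness assumption can be removed in the remaining range is left open.
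\end{abstract}

\maketitle

\section{Introduction}

Let $M\coloneqq\binom n2$. The \emph{random graph process} on $[n]$ offers the $M$ pairs of vertices one by one, in a uniformly random order $e_1,\ldots,e_M$. In the variant introduced by Frieze, Krivelevich and Michaeli~\cite{FKM}, a player called Builder watches the process and decides on the spot whether to purchase each pair. We write $B_s$ for the graph of her purchases after $s$ steps. A \emph{$(t,b)$-strategy} makes these decisions using only the past, stops at time $t$, and never purchases more than $b$ edges. It is \emph{successful} for a graph $F$ if $B_t$ contains $F$ asymptotically almost surely (a.a.s.). The basic question is how large $b$ must be, given $n$ and $t$, for a successful strategy to exist. We call this quantity the \emph{budget threshold}.

The budget thresholds of trees and cycles were found in~\cite{FKM}. I\v{l}kovi\v{c}, Le\'on and Shu~\cite{ILS} treated the diamond and the fans. Antoniuk, Espuny D\'iaz, Petrova and Stojakovi\'c~\cite{AEPS} treated wheels and trees with an added universal vertex, and obtained bounds for $K_5$. They also proved a lower bound which applies to every graph but is not tight in general, and asked for the largest number of copies of a given graph that Builder can construct~\cite[Problem~5.2]{AEPS}. All three papers ask for methods that handle arbitrary fixed graphs, and the problem is again recorded as open in~\cite{HILS}. For the related case of graph factors, see~\cite{EGNS}.

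We propose an answer for all graphs. Throughout, $F$ is a fixed graph with vertex set $V$, with $k$ vertices, $m\geq1$ edges and no isolated vertices. Copies are labelled, $N=N(n)$ is a positive integer, and $p\coloneqq t/M$. Given positive \emph{weights} $\w=(w_v)_{v\in V}$ and a subgraph $H\subseteq F$, let
\[\mu_\w(H)\coloneqq p^{e(H)}\prod_{v\in V(H)}w_v.\]
This is roughly the number of copies of $H$ which are offered if each vertex $v$ is confined to its own set of $w_v$ candidates. The weights are \emph{$N$-admissible} if
\[w_v\leq n\text{ for all }v\in V,\qquad\mu_\w(H)\geq1\text{ for all }H\subseteq F,\qquad\mu_\w(F)\geq N.\]
A \emph{schedule} is an ordering $f_1,\ldots,f_m$ of $E(F)$ together with subgraphs $H_1,\ldots,H_m\subseteq F$ such that $f_i\in E(H_i)\subseteq\{f_1,\ldots,f_i\}$. One should think of $H_i$ as the evidence that Builder requires before she pays for a candidate for $f_i$. We define
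\begin{equation}\label{eq:formula}
b_F(N)\coloneqq\min_{\w}\ \min_{\text{schedules}}\ \max_{i\in[m]}\ \mu_\w(H_i),\qquad b_F\coloneqq b_F(1),
\end{equation}
where $\w$ ranges over the $N$-admissible weights. If there are none, then $b_F(N)\coloneqq\infty$.

After taking logarithms, each schedule gives a linear programme. Let $d(F)$ be the maximum of $e(H)/v(H)$ over the non-empty $H\subseteq F$. If $p=n^{-\alpha}$ with $0\leq\alpha\leq1/d(F)$, then $\log_nb_F$ is a continuous, piecewise linear function of $\alpha$, whose finitely many pieces have rational coefficients and can be computed from $F$. If $t=o(n^{2-1/d(F)})$, then a.a.s.\ no copy of $F$ is offered at all. Our first result shows that \eqref{eq:formula} is achievable everywhere above this threshold.

\begin{theorem}\label{thm:upper}
Let $t=\omega(n^{2-1/d(F)})$ and $N=o(n^kp^m)$. If $b=\omega(b_F(N))$, then there is a $(t,b)$-strategy for which a.a.s.\ $B_t$ contains at least $N$ copies of $F$.
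\end{theorem}

To state the converse, we generate the process by giving each pair $e$ an independent uniform \emph{label} $\xi_e\in[0,1]$ and offering the pairs in increasing order of labels. We allow Builder to see the label of each pair when it is offered. This does not increase her best probability of building $N$ copies, as the sorted sequence of labels is independent of the order of the pairs.

Fix a strategy and $0<\delta\leq1/2$, and consider a copy of $F$ in $B_t$. Keep the labels of its edges, redraw each other label independently with probability $\delta$, and run the same strategy again. The copy is \emph{$\delta$-robust} if, with probability at least $\delta$ over the redrawing, all its edges are purchased again. Our main result is the following.

\begin{theorem}\label{thm:robust}
There is a constant $C=C(F)$ such that the following holds whenever $b_F(N)<\infty$ and $0<\eps,\delta\leq1/2$. If under some $(t,b)$-strategy $B_t$ contains at least $N$ $\delta$-robust copies of $F$ with probability at least $\eps$, then
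\[b\geq(\eps\delta)^C\,b_F(N).\]
\end{theorem}

Thus, if $b=o(b_F)$ and $\delta$ is fixed, then under every strategy a.a.s.\ there is no $\delta$-robust copy of~$F$. Since $\delta$ may depend on $n$, a strategy which beats $b_F$ by a power of $n$ must lose its copies under polynomially small noise.

One natural source of robustness is locality. A \emph{rule} is a strategy with no deadline and no budget. It is \emph{$K$-local} if each purchase is forced by at most $K$ labels: whenever it purchases $e$, there is a set of at most $K$ pairs such that it purchases $e$ under every labelling which agrees with the current one on this set. No symmetry or efficiency is assumed. A rule \emph{respects} $(t,b)$ in a given outcome if it purchases at most $b$ pairs, all of them by time $t$.

\begin{corollary}\label{cor:local}
Let $b_F(N)<\infty$ and $K=K(n)\geq1$. If a $K$-local rule a.a.s.\ respects $(t,b)$ and a.a.s.\ purchases at least $N$ copies of $F$, then $b=\Omega(K^{-C}b_F(N))$.
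\end{corollary}

The strategy in Theorem~\ref{thm:upper} comes from an $m$-local rule, and its copies are $\delta$-robust for any fixed $\delta\leq1/(4m^2)$. So, for every graph $F$, the formula \eqref{eq:formula} gives the exact order of the budget threshold both for robust copies and for rules of bounded locality.

For small budgets we can dispense with robustness altogether. Together with Theorem~\ref{thm:upper}, the next result answers the counting problem of~\cite{AEPS} in this range, for every graph, up to a polylogarithmic factor in the budget.

\begin{theorem}\label{thm:small}
There is a constant $C=C(F)$ such that, if $b_F(N)<\infty$ and
\[b\leq\min\left\{np,\ \frac1p,\ \frac{b_F(N)}{\log^Cn}\right\},\]
then for any $(t,b)$-strategy a.a.s.\ $B_t$ contains fewer than $N$ copies of $F$.
\end{theorem}

Here the formula also has a simple combinatorial form. For a graph $H$ and $U\subseteq V(H)$, let
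\[r_H(U)\coloneqq e_H(U)+\sum_{u\in U}\max\{|N_H(u)\setminus U|-1,0\},\qquad\lambda(F)\coloneqq\max_{H}\ \min_{\varnothing\neq U\subseteq V(H)}\frac{r_H(U)}{|U|},\]
where $H$ ranges over the non-empty subgraphs of $F$.

\begin{theorem}\label{thm:explicit}
Let $\lambda\coloneqq\lambda(F)$. There is a constant $C=C(F)$ such that the following hold.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item For all $t\in[M]$, if $b\leq p^{-\lambda}/\log^Cn$, then for any $(t,b)$-strategy a.a.s.\ $B_t$ contains no copy of $F$.
\item If $\lambda\leq1$, $t=\omega(n^{2-1/(1+\lambda)})$ and $b=\omega(p^{-\lambda})$, then there is a successful $(t,b)$-strategy for~$F$.
\item If $\lambda<1$, then $\lambda=1-1/s$, where $s$ is the least integer such that every non-empty $H\subseteq F$ has an induced tree on at most $s$ vertices, each of which has at most one $H$-neighbour outside the tree.
\end{enumerate}
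\end{theorem}

We have $\lambda\leq1$ for every $2$-degenerate graph, and so for every series-parallel graph, and also for every graph of maximum degree three. For example, if $t=\omega(n^{3/2})$, then up to a polylogarithmic factor every cubic graph has budget threshold $n^2/t$, and the $s\times s'$ grid with $2\leq s\leq s'$ has budget threshold $(n^2/t)^{1-1/s}$.

Outside the range of Theorem~\ref{thm:small}, we do not prove for general $F$ that non-robust copies are as expensive as robust ones. We expect that the exponent is the same.

\begin{conjecture}\label{conj:all}
For every $F$ and every fixed $c>0$, if $b\leq n^{-c}b_F<\infty$, then for any $(t,b)$-strategy a.a.s.\ $B_t$ contains no copy of $F$.
\end{conjecture}

The proof of Theorem~\ref{thm:robust} extracts a schedule and weights from an arbitrary strategy. We first reveal most of the labels. An orthogonal decomposition then shows that the purchase of each edge of a robust copy is explained by a few earlier edges of that copy, and that the budget limits the supply of such explanations. This gives the schedule. The weights come from separating the entropy function of a random copy from the edge count of $F$, using Frank's sandwich theorem~\cite{Frank}.

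Several ideas are borrowed. Perturbation by resampling comes from the theory of noise sensitivity~\cite{BKS}, and lower bounds against stable algorithms are familiar in random optimisation~\cite{Gamarnik}. Finding small influential configurations through an orthogonal expansion is in the spirit of Friedgut and Bourgain~\cite{Friedgut}. Entropy and linear programming were used to count copies in a graph with a given number of edges in~\cite{FK,JOR}. Theorems~\ref{thm:small} and~\ref{thm:explicit} rest on classifying copies by their last edge, as in~\cite[Lemma~3.1]{AEPS} and in the work of Conlon, Fox, Grinshpun and He~\cite{CFGH} on the related subgraph query problem. We apply this to rooted copies, as Alweiss, Ben Hamida, He and Moreira~\cite{ABHM} did for one particular graph, using an induction similar to that of Kim and Vu~\cite{KV}.

\section{Notation and tools}\label{sect:tools}

For a graph $H$ and $S\subseteq V(H)$, we write $e_H(S)$ for the number of edges of $H[S]$, and $e(S)\coloneqq e_F(S)$. A graph is non-empty if it has a vertex. The graph $H-f$ is obtained by deleting the edge $f$ and keeping all vertices. A \emph{copy} of $H$ in $G$ is an injection $x\colon V(H)\to V(G)$ which maps edges to edges, and $E(x)\coloneqq\{x(f):f\in E(H)\}$. Logarithms are natural, and implicit constants depend only on $F$.

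Strategies are deterministic measurable functions of the labels; for a randomised strategy, we fix its random seed first. Whether $e\in B_t$ depends only on $\xi_e$ and on the pairs with smaller labels, together with those labels.

We use entropy for random vectors whose coordinates lie in $[n]$, with counting measure, or in $[0,1]$, with Lebesgue measure. If such a vector has a bounded density $\phi$ with respect to the product measure, its \emph{entropy} is $-\int\phi\log\phi$, which is finite. We need three standard facts.
\begin{enumerate}[label=$(\mathrm{E\arabic*})$]
\item\label{E1} If $\phi\leq D$, then the entropy is at least $-\log D$.
\item\label{E2} If the vector lies in a set of measure at most $A$, then the entropy is at most $\log A$.
\item\label{E3} The entropy $h(J)$ of the coordinates indexed by $J$ is \emph{submodular}, that is, $h(J\cup J')+h(J\cap J')\leq h(J)+h(J')$, and $h(\varnothing)=0$.
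\end{enumerate}
A set function is \emph{supermodular} if its negative is submodular. An example is $S\mapsto e(S)$.

\begin{lemma}[Frank~\cite{Frank}]\label{lem:frank}
Let $g\colon2^V\to\mathbb R$ be submodular and $\ell\colon2^V\to\mathbb R$ be supermodular, with $\ell\leq g$ and $\ell(\varnothing)=g(\varnothing)=0$. Then there are real numbers $(z_v)_{v\in V}$ such that $\ell(S)\leq\sum_{v\in S}z_v\leq g(S)$ for all $S\subseteq V$.
\end{lemma}

The next two lemmas bound $b_F(N)$ from above. The first repairs weights which are nearly admissible.

\begin{lemma}\label{lem:rescale}
Suppose that $b_F(N)<\infty$ and $K\geq1$. Let $\w$ be positive weights with $w_v\leq Kn$ for all $v$, with $\mu_\w(H)\geq1/K$ for all $H\subseteq F$, and with $\mu_\w(F)\geq N/K$. Then, for every schedule,
\[b_F(N)\leq K^{k^2}\max_i\mu_\w(H_i).\]
\end{lemma}

\begin{proof}
Since $b_F(N)<\infty$, the constant weights $n$ are $N$-admissible. Let $w'_v\coloneqq\min\{n,K^kw_v\}$, so that $w_v/K\leq w'_v\leq K^kw_v$. For any $H\subseteq F$, either $w'_v=n$ for all $v\in V(H)$, or some weight in $H$ has been multiplied by $K^k$, in which case $\mu_{\w'}(H)\geq K\mu_\w(H)$. Hence $\w'$ is $N$-admissible, and $\mu_{\w'}(H_i)\leq K^{k^2}\mu_\w(H_i)$ for all $i$.
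\end{proof}

The second shows that correlated choices of candidates are no better than separate sets of candidates for the vertices.

\begin{lemma}\label{lem:sandwich}
Suppose that $b_F(N)<\infty$ and $K\geq1$. Let $g\colon2^V\to\mathbb R$ be submodular with $g(\varnothing)=0$, and suppose that
\[\ee^{g(\{v\})}\leq n\text{ for all }v\in V,\qquad\ee^{g(S)}p^{e(S)}\geq\frac1K\text{ for all }S\subseteq V,\qquad\ee^{g(V)}p^m\geq\frac NK.\]
Then, for every schedule,
\[b_F(N)\leq K^{k^3}\max_i\ \ee^{g(V(H_i))}p^{e(H_i)}.\]
\end{lemma}

\begin{proof}
The function
\[\ell(S)\coloneqq e(S)\log(1/p)-|S|\log K+\mathbf 1_{S=V}\log N\]
is a sum of supermodular functions, vanishes on $\varnothing$, and is at most $g$. Take $(z_v)$ from Lemma~\ref{lem:frank} and put $w_v\coloneqq\ee^{z_v}$. The comparison with $g$ gives $w_v\leq n$ and $\mu_\w(H_i)\leq\ee^{g(V(H_i))}p^{e(H_i)}$. The comparison with $\ell$ gives $\mu_\w(H)\geq K^{-k}$ for all $H\subseteq F$, and $\mu_\w(F)\geq NK^{-k}$. Now apply Lemma~\ref{lem:rescale} with $K^k$ in place of $K$.
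\end{proof}

The following consequence, which is the entropy argument of~\cite{FK,JOR}, will deal with large~$p$.

\begin{corollary}\label{cor:dense}
If $b_F(N)<\infty$ and some graph on $[n]$ with at most $b$ edges contains at least $N$ copies of $F$, then $b_F(N)\leq2p^{-mk^3}b$.
\end{corollary}

\begin{proof}
Let $g(S)$ be the entropy of the restriction to $S$ of a uniformly random copy. Then $g\geq0$, $g(V)\geq\log N$, $g(\{v\})\leq\log n$, and $g(\{u,v\})\leq\log(2b)$ for each edge $uv$ of $F$. Apply Lemma~\ref{lem:sandwich} with $K=p^{-m}$ and with each $H_i$ a single edge.
\end{proof}

Finally, we check that locality implies robustness. Stopping a rule at time $t$ or after its $b$-th purchase, whichever comes first, gives a $(t,b)$-strategy.

\begin{lemma}\label{lem:local}
Suppose that a $K$-local rule a.a.s.\ respects $(t,b)$, and let $0<\delta\leq1/(4mK)$. Then a.a.s.\ every copy of $F$ which it purchases is $\delta$-robust for the stopped strategy.
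\end{lemma}

\begin{proof}
Let $q(\xi)$ be the probability that the rule fails to respect $(t,b)$ after each label in $\xi$ is redrawn with probability $\delta$. Redrawing preserves the distribution of the labels, so $\EE[q]=o(1)$. Hence a.a.s.\ the rule respects $(t,b)$ and $q(\xi)\leq1/8$. Fix such a $\xi$ and a purchased copy $x$.

No label in $E(x)$ is redrawn with probability at least $1-m\delta\geq1/2$. Therefore, if we only redraw labels outside $E(x)$, the rule fails to respect $(t,b)$ with probability at most $2q(\xi)\leq1/4$. The purchases of the edges of $x$ are forced by at most $mK$ labels, and the probability that one of these is redrawn is at most $1/4$. So the stopped strategy purchases $x$ again with probability at least $1/2$.
\end{proof}

\section{Lower bounds}\label{sect:lower}

\subsection{Robust copies}

We will use twice that a $[0,1]$-valued random variable with mean at least $c$ is at least $c/2$ with probability at least $c/2$.

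\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $\rho\coloneqq2p/\eps$. If $\rho\geq1/2$, then $p\geq\eps/4$ and the theorem follows from Corollary~\ref{cor:dense}. So assume that $\rho<1/2$. The $t$-th smallest label has mean $t/(M+1)\leq p$, so it exceeds $\rho$ with probability at most $\eps/2$. Consequently, with probability at least $\eps/2$ there are $N$ $\delta$-robust copies all of whose edges have labels at most $\rho$. We ignore the null event that two labels coincide.

\smallskip
\textbf{Step 1: revealing most of the labels.}
Let $R$ contain each pair independently with probability $\delta$, independently of the labels. Let $W$ consist of $R$ and the labels of all pairs outside $R$. For a copy $x$ of $F$ in $K_n$ with $E(x)\subseteq R$, let $\pi(x)$ be the probability that all edges of $x$ are purchased when the labels in $R\setminus E(x)$ are redrawn. This is a function of $W$ and the labels of $E(x)$. Call $x$ \emph{good} if $E(x)\subseteq R$, its labels are at most $\rho$, and $\pi(x)\geq\delta/2$.

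Fix all the labels, and let $x$ be a $\delta$-robust copy with labels at most $\rho$. The event $E(x)\subseteq R$ has probability $\delta^m$ and is independent of $R\setminus E(x)$. Conditionally on it, $\pi(x)$ has mean at least $\delta$, by the definition of robustness. Hence $x$ is good with probability at least $\gamma\coloneqq\delta^{m+1}/2$. Among $N$ such copies, at least $\gamma N/2$ are therefore good with probability at least $\gamma/2$.

It follows that we can fix a value of $W$ such that
\begin{equation}\label{eq:good}
\PP[\text{there are at least }\gamma N/2\text{ good copies}\mid W]\geq\eps\gamma/4.
\end{equation}
From now on all probabilities are conditional on this value. The labels in $R$ are still independent and uniform.

\smallskip
\textbf{Step 2: finding a schedule.}
For $e\in R$ and $Y\subseteq R\setminus\{e\}$, let $\varphi_{e,Y}$ be the integral of the indicator of $\{e\in B_t\}$ over the labels in $R\setminus(Y\cup\{e\})$, and let
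\[D_{e,Y}\coloneqq\sum_{Z\subseteq Y}(-1)^{|Y\setminus Z|}\varphi_{e,Z}.\]
Both are functions of the labels of $Y\cup\{e\}$, and
\begin{equation}\label{eq:mobius}
\varphi_{e,Y}=\sum_{Z\subseteq Y}D_{e,Z}.
\end{equation}
For each fixed value of $\xi_e$, this is the Hoeffding or Efron--Stein decomposition~\cite{ES}. Integrating $D_{e,Y}$ over any one label in $Y$ gives zero, so the functions $D_{e,Y}$ are orthogonal for distinct $Y$. They sum to the indicator of $\{e\in B_t\}$. Therefore
\begin{equation}\label{eq:parseval}
\sum_{e\in R}\ \sum_{Y\subseteq R\setminus\{e\}}\EE\bigl[D_{e,Y}^2\bigr]=\sum_{e\in R}\PP[e\in B_t]\leq b.
\end{equation}

Let $x$ be a good copy, and order the edges of $F$ as $f_1,\ldots,f_m$ so that the labels of their images increase. Fix $i\in[m]$, and let $e\coloneqq x(f_i)$ and $Y\coloneqq\{x(f_1),\ldots,x(f_{i-1})\}$. Keep the labels of $Y\cup\{e\}$ and redraw all other labels in $R$. With probability at least $(1-\rho)^m\geq2^{-m}$, the new labels of $x(f_{i+1}),\ldots,x(f_m)$ all exceed $\xi_e$. On this event the decision about $e$ is the same as if these pairs had kept their old labels. Thus, at the actual labels,
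\[\varphi_{e,Y}\geq2^{-m}\pi(x)\geq2^{-m-1}\delta.\]
The sum in \eqref{eq:mobius} has at most $2^{m-1}$ terms, so some $Z\subseteq Y$ satisfies
\begin{equation}\label{eq:explain}
D_{e,Z}\geq\eta\coloneqq4^{-m}\delta.
\end{equation}
Take the first such $Z$ in some fixed order. Let $H_i$ be the graph, without isolated vertices, formed by $f_i$ and the edges that $x$ maps into $Z$. In this way every good copy receives a schedule.

Let $C_0$ be the number of schedules of $F$, and put $\theta\coloneqq\eps\gamma/(4C_0)$. By \eqref{eq:good}, we can fix a schedule such that the event $\mathcal E$ that at least $\theta N$ good copies receive it has probability at least $\theta$.

\smallskip
\textbf{Step 3: finding the weights.}
Condition on $\mathcal E$, and choose $X$ uniformly at random from the good copies with this schedule. For $f\in E(F)$, let $\tau_f\coloneqq\xi_{X(f)}/\rho\in[0,1]$. We study the random vector with coordinates $X(v)$, for $v\in V$, and $\tau_f$, for $f\in E(F)$.

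Let $S\subseteq V$ and $E_S\coloneqq E(F[S])$. For an injection $y\colon S\to[n]$ which maps $E_S$ into $R$ and a measurable set $A\subseteq[0,1]^{E_S}$ of measure $|A|$, we have
\[\PP\bigl[X|_S=y,\ (\tau_f)_{f\in E_S}\in A\bigm|\mathcal E\bigr]\leq\theta^{-1}\,\PP\bigl[(\xi_{y(f)})_{f\in E_S}\in\rho A\bigr]=\theta^{-1}\rho^{e(S)}|A|.\]
For other $y$ the left-hand side is zero. If $S=V$, we gain a further factor of $1/(\theta N)$, as $X$ is chosen from at least $\theta N$ copies. In particular, our vector has a bounded density. For $J\subseteq V\cup E(F)$, let $h(J)$ be the entropy of the coordinates indexed by $J$, and define
\[g(S)\coloneqq h(S\cup E_S).\]
By \ref{E1} and \ref{E2},
\begin{equation}\label{eq:glower}
\ee^{g(S)}\geq\theta\rho^{-e(S)},\qquad\ee^{g(V)}\geq\theta^2N\rho^{-m},\qquad\ee^{g(\{v\})}\leq n.
\end{equation}

By \ref{E2} we have $h(\{f\})\leq0$ for each edge $f$. So, by \ref{E3}, adding edges to $J$ cannot increase $h(J)$. Since $E_S\cap E_{S'}=E_{S\cap S'}$ and $E_S\cup E_{S'}\subseteq E_{S\cup S'}$, we obtain
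\[g(S)+g(S')\geq h(S\cup S'\cup E_S\cup E_{S'})+g(S\cap S')\geq g(S\cup S')+g(S\cap S').\]
Thus $g$ is submodular.

It remains to use the budget. Fix $i\in[m]$. Let $\mathcal A_i$ be the set of all pairs $(y,\sigma)$, where $y$ is a copy of $H_i$ in $K_n$ with $E(y)\subseteq R$ and $\sigma\in[0,1]^{E(H_i)}$, such that
\[D_{y(f_i),\,E(y)\setminus\{y(f_i)\}}\geq\eta\quad\text{when each }y(f)\text{ has label }\rho\sigma_f.\]
As $H_i$ has no isolated vertices, each index $(e,Y)$ in \eqref{eq:parseval} arises from at most $k!$ copies $y$. By Markov's inequality and \eqref{eq:parseval}, the measure of $\mathcal A_i$ is at most $k!\,\eta^{-2}\rho^{-e(H_i)}b$. By \eqref{eq:explain}, the coordinates of our vector indexed by $V(H_i)\cup E(H_i)$ always lie in $\mathcal A_i$. Using \ref{E2} and $\rho\geq p$, we conclude that
\begin{equation}\label{eq:gupper}
\ee^{g(V(H_i))}\leq\ee^{h(V(H_i)\cup E(H_i))}\leq k!\,\eta^{-2}p^{-e(H_i)}b.
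\end{equation}

By \eqref{eq:glower}, Lemma~\ref{lem:sandwich} applies with $K\coloneqq\theta^{-2}(2/\eps)^m$. Together with \eqref{eq:gupper}, it gives
\[b_F(N)\leq K^{k^3}k!\,\eta^{-2}\,b.\]
Since $\eps,\delta\leq1/2$, the factor in front of $b$ is at most $(\eps\delta)^{-C}$ for some $C=C(F)$.
\end{proof}

Corollary~\ref{cor:local} follows by combining Lemma~\ref{lem:local} with Theorem~\ref{thm:robust}, for $\eps=1/2$ and $\delta=1/(4mK)$.

\subsection{Arbitrary copies}

We now bound the number of all copies, robust or not. A \emph{rooted graph} is a pair $(H,T)$ with $H\subseteq F$ and $T\subseteq V(H)$ such that every isolated vertex of $H$ lies in $T$. Given a strategy, let $\ext_s(H,T)$ be the maximum, over all injections $y\colon T\to[n]$, of the number of copies of $H$ in $B_s$ which extend $y$. Define
\[\Psi(H,T)\coloneqq\max_{U\subseteq V(H)\setminus T}b^{|U|}p^{r_H(U)}.\]
The choice $U=\varnothing$ shows that $\Psi\geq1$. The intuition is that Builder fixes the images of all vertices outside $U$, and purchases $b$ candidates for each $u\in U$ as neighbours of one fixed vertex. The remaining $r_H(U)$ edges which meet $U$ must then appear by chance.

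Identify an edge $f$ of $H$ with its set of endpoints. For every $U$ we have $r_H(U)\leq r_{H-f}(U)+1$, and $r_H(U)=r_{H-f}(U)$ if $U\cap f=\varnothing$. Hence
\begin{equation}\label{eq:psi1}
p\,\Psi(H-f,T)\leq\Psi(H,T)\qquad\text{and}\qquad\Psi(H-f,T\cup f)\leq\Psi(H,T).
\end{equation}
If $f$ has an endpoint $v\notin T$ of degree one and $U\cap f=\varnothing$, then $r_H(U\cup\{v\})=r_{H-f}(U)$. So in this case
\begin{equation}\label{eq:psi2}
b\,\Psi(H-f,T\cup f)\leq\max_{\varnothing\neq U\subseteq V(H)\setminus T}b^{|U|}p^{r_H(U)}.
\end{equation}

\begin{lemma}\label{lem:ext}
Let $t\leq M/2$ and $L\coloneqq4m(k+1)\log n$. For every $(t,b)$-strategy, with probability $1-O(n^{-k-2})$ all rooted graphs $(H,T)$ satisfy
\[\ext_t(H,T)\leq L^{e(H)}\Psi(H,T).\]
\end{lemma}

\begin{proof}
We use induction on $e(H)$. If $e(H)=0$, then $T=V(H)$ and $\ext_t(H,T)=1$. Let $e(H)\geq1$ and $A\coloneqq L^{e(H)-1}\Psi(H,T)$. Let $\mathcal G_s$ be the event that the stated bound holds for $\ext_s$ and all rooted graphs with fewer edges than $H$. This event is determined by the first $s$ steps, and $\mathcal G_t\subseteq\mathcal G_s$ for $s\leq t$. By induction, $\mathcal G_t$ has probability $1-O(n^{-k-2})$.

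\textbf{Case 1.} Suppose some vertex outside $T$ has degree one, and let $f$ be its edge. There are at most $2b$ ways to map $f$ onto a purchased edge. So on $\mathcal G_t$, by \eqref{eq:psi2},
\[\ext_t(H,T)\leq2b\,\ext_t(H-f,T\cup f)\leq2A.\]

\textbf{Case 2.} Suppose all vertices outside $T$ have degree at least two. Then $(H-f,T)$ and $(H-f,T\cup f)$ are rooted graphs for every $f\in E(H)$. Fix $f$ and an injection $y\colon T\to[n]$. Let $Z_s$ be the number of copies of $H-f$ in $B_{s-1}$ which extend $y$ and map $f$ onto the offered pair $e_s$. At most $\sum_{s\leq t}Z_s$ copies of $H$ extend $y$ and have the image of $f$ as their last purchased edge.

Given the past, any particular pair is offered at time $s$ with probability at most $2/M$. On $\mathcal G_{s-1}$, the inequalities \eqref{eq:psi1} therefore show that $Z_s\leq2A$, and that the conditional expectation of $Z_s$ is at most $(A/p)(2/M)=2A/t$. So the variables $Z'_s\coloneqq\mathbf 1_{\mathcal G_{s-1}}Z_s/(2A)$ lie in $[0,1]$ and have conditional expectation at most $1/t$. As $\ee^z\leq1+2z$ on $[0,1]$,
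\[\EE\Bigl[\exp\Bigl(\sum_{s\leq t}Z'_s\Bigr)\Bigr]\leq(1+2/t)^t\leq\ee^2.\]
Hence $\sum_sZ'_s\leq(2k+2)\log n$ except with probability $O(n^{-2k-2})$. Take a union bound over the at most $mn^k$ choices of $f$ and $y$. On $\mathcal G_t$, and outside an event of probability $O(n^{-k-2})$, we obtain $\ext_t(H,T)\leq m\cdot2A\cdot(2k+2)\log n=LA$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $n$ be large, $t\leq M/2$ and $K\coloneqq\log^{m+2}n$. If some $(t,b)$-strategy builds at least $N$ copies of $F$ with probability at least $1/\log n$, then
\[N\leq K\,\Psi(F,\varnothing)\qquad\text{and}\qquad Kb\geq p^{-\lambda(F)}.\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:ext}. For the second, let $H\subseteq F$ be non-empty, let $\nc(H)$ be the number of its copies in $B_t$, and put
\[\Psi^+(H)\coloneqq\max_{\varnothing\neq U\subseteq V(H)}b^{|U|}p^{r_H(U)}.\]
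We claim that, if $H$ has no isolated vertices, then
\begin{equation}\label{eq:mean}
\EE[\nc(H)]=O\bigl(L^m\Psi^+(H)+n^{-2}\bigr).
\end{equation}
Suppose first that $H$ has an edge $f$ with an endpoint of degree one. Then $\nc(H)\leq2b\,\ext_t(H-f,f)$, and always $\nc(H)\leq n^k$. So \eqref{eq:mean} follows from Lemma~\ref{lem:ext} and \eqref{eq:psi2}. Otherwise no $H-f$ has an isolated vertex, and classifying copies by their last edge as above gives
\[\EE[\nc(H)]\leq2p\sum_{f\in E(H)}\EE[\nc(H-f)].\]
Since $p\Psi^+(H-f)\leq\Psi^+(H)$, the claim follows by induction on $e(H)$.

By assumption $\EE[\nc(H)]\geq1/\log n$, so \eqref{eq:mean} gives $\Psi^+(H)\geq1/K$. This also holds if $H$ has an isolated vertex $v$, as we may take $U=\{v\}$. Thus every non-empty $H\subseteq F$ has a non-empty set $U$ with $(Kb)^{|U|}p^{r_H(U)}\geq1$. This means that $Kb\geq p^{-\lambda(F)}$.
\end{proof}

Next we turn these necessary conditions into weights and a schedule.

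\begin{lemma}\label{lem:peel}
If $a\geq p^{-\lambda(F)}$, then there are weights $\w$ and a schedule such that $w_v\leq a/p$ for all $v$, $\mu_\w(H)\geq1$ for all $H\subseteq F$,
\[\mu_\w(F)=\max_{U\subseteq V}a^{|U|}p^{r_F(U)}\qquad\text{and}\qquad\max_i\mu_\w(H_i)\leq\max\{a,a^2p\}.\]
\end{lemma}

\begin{proof}
For a non-empty $H\subseteq F$, let $\psi_H(U)\coloneqq a^{|U|}p^{r_H(U)}$. By the assumption on $a$, some non-empty $U$ has $\psi_H(U)\geq1=\psi_H(\varnothing)$, so $\psi_H$ has a non-empty maximiser. Starting from $F$ and repeatedly deleting such a maximiser, we obtain a partition $V=U_1\cup\dots\cup U_q$ in which $U_j$ maximises $\psi_{F_j}$, where $F_j\coloneqq F[U_1\cup\dots\cup U_j]$. Let $F_0$ be the graph with no vertices.

Fix $j\in[q]$. For $u\in U_j$, let $d_u$ be its number of neighbours in $F_{j-1}$, and let $z_u\coloneqq ap^{\max\{d_u-1,0\}}$. For positive numbers $y=(y_u)_{u\in U_j}$ and $S\subseteq U_j$, write $\zeta_y(S)\coloneqq p^{e(S)}\prod_{u\in S}y_u$. Then $\zeta_z(U_j)=\psi_{F_j}(U_j)$. Let $S\subseteq U_j$ and $S'\coloneqq U_j\setminus S$. From the definition of $r$,
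\[r_{F_j}(S')\leq e(U_j)-e(S)+\sum_{u\in S'}\max\{d_u-1,0\}.\]
Hence $\zeta_z(U_j)/\zeta_z(S)\leq\psi_{F_j}(S')\leq\psi_{F_j}(U_j)$, and so $\zeta_z(S)\geq1$.

If $j=q$, put $y\coloneqq z$. If $j<q$, choose $y\leq z$ with the smallest product subject to $\zeta_y(S)\geq1$ for all $S\subseteq U_j$. In the latter case, every $u\in U_j$ lies in a set $S$ with $\zeta_y(S)=1$, as otherwise $y_u$ could be decreased. The function $\log\zeta_y$ is non-negative and submodular, so a union of such sets is again such a set. Therefore $\zeta_y(U_j)=1$ for $j<q$.

Set $w_u\coloneqq y_up^{-d_u}\leq a/p$. For every $S\subseteq V$,
\[\mu_\w(F[S])\geq\prod_{j\in[q]}\zeta_y(S\cap U_j)\geq1,\]
and the first inequality is an equality when $S=V(F_j)$. So $\mu_\w(F_j)=1$ for $j<q$, and $\mu_\w(F)=\psi_F(U_q)$.

For the schedule, go through $j=1,\ldots,q$, listing first the edges between $U_j$ and $F_{j-1}$, and then the edges inside $U_j$. If $f_i$ joins $u\in U_j$ to $F_{j-1}$, let $H_i$ consist of $F_{j-1}$, $u$ and $f_i$. Then $\mu_\w(H_i)=w_up\leq a$. If $f_i=uv$ lies inside $U_j$, let $H_i\coloneqq F[V(F_{j-1})\cup\{u,v\}]$. Then $\mu_\w(H_i)=y_uy_vp\leq a^2p$.
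\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $n$ be large and $b\leq\min\{np,1/p\}$, and suppose that some $(t,b)$-strategy builds $N$ copies with probability at least $1/\log n$. It suffices to show that $b_F(N)\leq b\log^{O(1)}n$. If $t>M/2$, this follows from Corollary~\ref{cor:dense}.

Otherwise, let $K\coloneqq\log^{m+2}n$. By Lemma~\ref{lem:necessary}, we may apply Lemma~\ref{lem:peel} with $a\coloneqq Kb$. The resulting weights satisfy $w_v\leq Kb/p\leq Kn$ and $\mu_\w(F)\geq\Psi(F,\varnothing)\geq N/K$. As $bp\leq1$, each $\mu_\w(H_i)$ is at most $K^2b$. Lemma~\ref{lem:rescale} now gives $b_F(N)\leq K^{k^2+2}b$.
\end{proof}

\section{Upper bounds}\label{sect:upper}

The strategy is read off from \eqref{eq:formula}. Builder reserves a set of candidates for each vertex of $F$, and an interval of time for each edge.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
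By the assumption on $t$, we have $n^{v(H)}p^{e(H)}=\omega(1)$ for every non-empty $H\subseteq F$. In particular, $t=\omega(1)$, and $b_F(N)<\infty$ for large $n$. Fix weights $\w$ and a schedule which attain $b_F(N)$. Let $\Lambda=\omega(1)$ grow so slowly that $\Lambda^kb_F(N)=o(b)$. Choose disjoint sets $V_v\subseteq[n]$ with
\[|V_v|=\bigl\lceil\min\{\Lambda w_v,n\}/(2k)\bigr\rceil,\]
and write $\tilde\mu(H)\coloneqq p^{e(H)}\prod_{v\in V(H)}|V_v|$.

Let $H\subseteq F$ be non-empty. If $\Lambda w_v\geq n$ for all $v\in V(H)$, then $\tilde\mu(H)=\Omega(n^{v(H)}p^{e(H)})$. Otherwise $\tilde\mu(H)=\Omega(\Lambda\mu_\w(H))$. Also $|V_v|\leq\Lambda w_v$ for all $v$. Therefore
\begin{equation}\label{eq:tilde}
\tilde\mu(H)=\omega(1),\qquad\tilde\mu(F)=\omega(N),\qquad\tilde\mu(H_i)=o(b)\ \text{ for all }i\in[m].
\end{equation}

Let $I_i\coloneqq\bigl(\frac{(i-1)p}{2m},\frac{ip}{2m}\bigr]$ for $i\in[m]$. A copy $x$ of $H\subseteq F$ in $K_n$ is \emph{punctual} if $x(v)\in V_v$ for all $v\in V(H)$ and $\xi_{x(f_j)}\in I_j$ for all $f_j\in E(H)$. Builder follows the rule in Strategy~\ref{strat:general}, stopped at time $t$ or after $b$ purchases.

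\begin{algorithm}
\caption{A rule for constructing copies of $F$.}\label{strat:general}
\begin{algorithmic}[1]
\State For $i=1,\ldots,m$, while the labels lie in $I_i$, purchase the offered pair if and only if it equals $x(f_i)$ for some punctual copy $x$ of $H_i$.
\State Once the labels exceed $p/2$, purchase nothing.
\end{algorithmic}
\end{algorithm}

The other edges of $H_i$ precede $f_i$ in the schedule, so each decision depends only on the past. The rule is $m$-local. The number of its purchases is at most the total number of punctual copies of $H_1,\ldots,H_m$, which has mean $o(b)$ by \eqref{eq:tilde}. The number of labels which are at most $p/2$ is binomial with mean $t/2$, and so a.a.s.\ it is at most $t$. Hence the rule a.a.s.\ respects $(t,b)$.

Every punctual copy of $F$ is purchased by the rule, as its restriction to each $H_i$ is punctual. Let $Z$ be the number of these copies. Then $\EE[Z]=(2m)^{-m}\tilde\mu(F)=\omega(N)$. Since the sets $V_v$ are disjoint, two potential copies which agree exactly on $S\subseteq V$ share exactly the images of the edges of $F[S]$. The events that they are punctual are independent if $e(S)=0$. By \eqref{eq:tilde},
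\[\operatorname{Var}(Z)=O\Biggl(\sum_{S\subseteq V,\ e(S)\geq1}\frac{\tilde\mu(F)^2}{\tilde\mu(F[S])}\Biggr)=o\bigl(\EE[Z]^2\bigr).\]
By Chebyshev's inequality, a.a.s.\ $Z\geq N$. Moreover, by Lemma~\ref{lem:local}, for any given $\delta\leq1/(4m^2)$ a.a.s.\ all these copies are $\delta$-robust.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $t\leq M/2$, part (i) follows from Lemma~\ref{lem:necessary}, with $C=m+3$. For $t>M/2$ and large $n$, its hypothesis forces $b<1$.

For (ii), apply Lemma~\ref{lem:peel} with $a=p^{-\lambda}$. The weights are at most $p^{-1-\lambda}=o(n)$, so they are $1$-admissible, and $n^{v(H)}p^{e(H)}=\omega(1)$ for every non-empty $H\subseteq F$. The latter means that $t=\omega(n^{2-1/d(F)})$. As $\lambda\leq1$, we have $a^2p\leq a$. Hence $b_F\leq p^{-\lambda}$, and Theorem~\ref{thm:upper} applies.

For (iii), note that $r_H(U)$ is the sum of the values of $r_H$ on the components of $H[U]$. So the minimum of $r_H(U)/|U|$ is attained by a set $U$ for which $H[U]$ is connected. Such a set has $r_H(U)\geq|U|-1$. Equality holds precisely when $H[U]$ is a tree and each of its vertices has at most one neighbour outside $U$. The ratio is then $1-1/|U|$, and otherwise it is at least $1$.
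\end{proof}

Let us verify the examples from the introduction. A vertex $v$ of degree at most two has $r_H(\{v\})\leq1$, and an induced cycle $U$ in a cubic graph has $r_H(U)=|U|$. So $\lambda\leq1$ for $2$-degenerate graphs and for graphs of maximum degree three. The leaves of a tree as in (iii) have degree at most two in $H$. Thus a cubic graph has no such tree, and has $\lambda=1$. In the $s\times s'$ grid such a tree must join two corners, so it has at least $s$ vertices. Conversely, view the grid as $s'$ rows of length $s$. In any subgraph, a component of the first non-empty row is such a tree.

Theorem~\ref{thm:upper} also gives a common proof of the upper bounds for wheels, fans and trees with a universal vertex in~\cite{AEPS,ILS}, and extends them as follows.

\begin{corollary}\label{cor:cones}
Let $J$ be a non-empty graph with at most one cycle in each component, and let $F$ be obtained from $J$ by adding a universal vertex. Let $t=\omega(n^{2-1/d(F)})$ and
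\[b^*\coloneqq\max_{J'}\ \max\bigl\{p^{-e(J')/v(J')},\ (np)^{1-v(J')}p^{-e(J')}\bigr\},\]
where $J'$ ranges over the non-empty subgraphs of $J$. If $b=\omega(b^*)$, then there is a successful $(t,b)$-strategy for $F$. If $b=o(b^*)$, then every $(t,b)$-strategy a.a.s.\ fails.
\end{corollary}

\begin{proof}
Let $d\coloneqq d(J)\leq1$. Schedule the edges at the universal vertex first, with each $H_i$ a single edge. Then schedule the edges of $J$, with $H_i$ the triangle that $f_i$ forms with the universal vertex.

If $np\geq p^{-d}$, give weight $1$ to the universal vertex and $p^{-1-d}$ to the others. The values $\mu_\w(H_i)$ are $p^{-d}$ and $p^{1-2d}\leq p^{-d}$. If $np<p^{-d}$, give weight $z\coloneqq\max_{J'}(np)^{-v(J')}p^{-e(J')}$ to the universal vertex and $n$ to the others. Here $z\geq1$, and $z\leq n$ by the assumption on $t$. The values $\mu_\w(H_i)$ are $znp$ and $zn^2p^3\leq znp$. In both cases the weights are $1$-admissible, so $b_F\leq b^*$ and Theorem~\ref{thm:upper} applies.

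For the converse we use~\cite[Lemma~3.1]{AEPS}. It states that, for any $(t,b)$-strategy, any connected graph $H$ with $v(H)\geq2$ and any $\Lambda=\omega(1)$, a.a.s.\ $B_t$ has at most $\Lambda b\min\{b,np\}^{v(H)-2}p^{e(H)-v(H)+1}$ copies of $H$. If $H$ is $J'$ with a universal vertex added, this bound is $\Lambda b\min\{b,np\}^{v(J')-1}p^{e(J')}$. When $b=o(b^*)$ and $\Lambda$ grows slowly, its minimum over $J'$ is $o(1)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sect:conclusions}

\subsection{Lower bounds}

The main remaining problem is Conjecture~\ref{conj:all}. By Theorem~\ref{thm:robust}, a counterexample would have to exploit some global feature of the edges offered so far. For instance, Builder might first purchase two sparse random graphs and then search their tensor product for an unexpectedly dense subgraph. A set of vertices of the product can carry far more information than the two graphs themselves, so the usual union bound does not exclude this. The following question isolates the difficulty, although we claim no formal reduction in either direction.

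\begin{problem}
Fix $\alpha\in(0,1)$ and $c>0$, let $p=n^{-\alpha}$, and let $G$ and $G'$ be independent samples of $G(n,p)$. Is it a.a.s.\ true that every non-empty graph of minimum degree at least $n^c$ which has locally injective homomorphisms into both $G$ and $G'$ has at least $p^{-2}$ vertices?
\end{problem}

\subsection{Upper bounds}

Theorem~\ref{thm:robust} is tight up to a constant factor, while Conjecture~\ref{conj:all} concerns only the exponent. The difference is deliberate. Consider the graph obtained from a triangle by adding a common neighbour for each pair of its vertices, which has $\lambda=1$. In the subgraph query problem, Alweiss, Ben Hamida, He and Moreira~\cite{ABHM} save an unbounded factor for this graph by first building a book with a growing number of pages. We expect similar savings here, from rules whose locality grows slowly with $n$. Theorem~\ref{thm:small} shows that in its range any such saving is at most polylogarithmic.

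\begin{problem}
For which graphs $F$ does every $(t,b)$-strategy with $b=o(b_F)$ a.a.s.\ fail to construct a copy of $F$?
\end{problem}

Finally, the number of schedules in \eqref{eq:formula} grows very quickly with $F$. It would be interesting to determine the computational complexity of finding the exponent of $b_F$.

\end{document}
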